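\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\inv}{^{-1}}
\newcommand{\maps}[1]{\mathop{\overset{#1}\longrightarrow}}
\newcommand{\Con}[2]{\big\{ {#1}\;\big|\; {#2} \big\}}
\newcommand{\ku}{\mathcal}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\res}{{\upharpoonright}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}

\title{Modest Sections for Homogeneous Spaces of Polish Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $H$ be a closed subgroup of a Polish group $G$. We prove that, if every bounded subset of $H\backslash G$ is the image of a bounded subset of $G$, then a single section of the quotient map lifts all bounded sets at once. The section can be taken of Baire class $1$, and continuous when $H\backslash G$ is zero-dimensional. P\'erez Estrada and Rosendal obtained a section preserving bounded sets when $H$ is normal and the coarse structure of $G/H$ is metrisable. We also find the general form of their $\sigma$-coboundedness criterion and answer two of their questions by counterexamples.
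\end{abstract}

\section{Introduction}
A subset of a topological group $G$ is {\em bounded} if it has finite diameter for every continuous left-invariant pseudometric. These sets determine the left coarse structure $\ku E_L(G)$ of C. Rosendal \cite{Ros}. For a closed subgroup $H$, C. P\'erez Estrada and Rosendal \cite{PR} compare two coarse structures on the coset space $H\backslash G$. They are the quotient $\ku E_q(H\backslash G)$ of $\ku E_L(G)$ and the possibly larger structure $\ku E_{\rm Haus}(H\backslash G)$ defined by the Hausdorff distances between cosets. For normal $H$, the latter is $\ku E_L(G/H)$. Boundedness in $H\backslash G$ will always refer to $\ku E_{\rm Haus}(H\backslash G)$.

Let $G\maps\pi H\backslash G$ be the quotient map. We say that a set $B\subseteq H\backslash G$
\begin{itemize}
\item {\em lifts} if $B=\pi[A]$ for some bounded $A\subseteq G$,
\item {\em $\sigma$-lifts} if it is a countable union of sets that lift,
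\item {\em lifts with closure} if $B\subseteq\overline{\pi[A]}$ for some bounded $A\subseteq G$.
\end{itemize}
A map is {\em modest} if it takes bounded sets to bounded sets.

The main theorem of \cite{PR} assumes that $G$ is Polish, that $H$ is normal and that $\ku E_L(G/H)$ is metrisable, that is, $G/H$ is locally bounded. It then asserts the equivalence of four conditions: $\ku E_q(G/H)=\ku E_L(G/H)$; all bounded sets lift; $H$ is {\em $\sigma$-cobounded}, meaning that $G/H$ itself $\sigma$-lifts; and $\pi$ has a modest section. Metrisability provides a cofinal sequence of bounded sets, and the section is assembled along this sequence. No such sequence exists even in $\Z^\N$, and in general one has to reconcile uncountably many unrelated lifts.

\begin{question}\label{q:main}
Let $H$ be any closed subgroup of a Polish group $G$ and suppose that every bounded subset of $H\backslash G$ lifts. Must $\pi$ have a modest section?
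\end{question}

This resembles the problem of whether compact-covering maps are inductively perfect, which has a positive solution for Polish domains (see \cite{Chr,Mic}) but is undecidable already for maps from Borel sets onto Polish spaces \cite{DSR}. Our main result gives a positive answer to Question \ref{q:main}, with no additional hypothesis.

\begin{theorem}\label{thm:main}
For a closed subgroup $H$ of a Polish group $G$, the following are equivalent.
\begin{enumerate}
\item Every bounded subset of $H\backslash G$ lifts,
\item every bounded subset of $H\backslash G$ both $\sigma$-lifts and lifts with closure,
\item $\pi$ has a modest section,
\item $\pi$ has a modest section of Baire class $1$.
\end{enumerate}
If $H\backslash G$ is zero-dimensional, the section in (4) can be chosen continuous. If $H$ is normal, the conditions are also equivalent to $\ku E_q(G/H)=\ku E_L(G/H)$.
\end{theorem}

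The last sentence comes from \cite[Corollary 1]{PR}. Baire class $1$ means that preimages of open sets are $F_\sigma$, and the map $\R\to\R/\Z$ shows that continuity cannot be had in general. The regularity strengthens the result of \cite{PR} even for locally bounded quotients, where the sections obtained are C-measurable, by way of \cite[Proposition 3.28]{Ros}.

The zero-dimensional case includes every closed subgroup of a non-Archimedean Polish group, for instance of a mapping class group of infinite type. There, as soon as bounded sets lift, a continuous modest section $\phi$ gives a homeomorphism
$$
G\longrightarrow H\times (H\backslash G),\qquad g\mapsto\big(g\,\phi(\pi(g))\inv,\pi(g)\big),
$$
which is modest in both directions when $H$ is given the bounded sets inherited from $G$.

Condition (2) takes the place of $\sigma$-coboundedness. Its second half is redundant for the following quotients, among which are the locally bounded ones. Thus Theorems \ref{thm:main} and \ref{thm:sigma} together contain \cite[Theorem 1]{PR}.

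\begin{theorem}\label{thm:sigma}
Let $H$ be a closed normal subgroup of a Polish group $G$ and suppose that $G/H$ is a countable product of locally bounded Polish groups or is a Fr\'echet space. If every bounded subset of $G/H$ $\sigma$-lifts, then the conditions of Theorem \ref{thm:main} hold.
\end{theorem}

The restrictions that remain in Theorem \ref{thm:main} are needed. Neither half of (2) can be omitted, normality cannot be dropped from the last sentence, and the theorem does not extend to arbitrary topological groups.

\begin{theorem}\label{thm:examples}
Each of the following occurs for some topological group $G$ and closed subgroup $H$.
\begin{enumerate}[(a)]
\item $G$ is abelian Polish, $\ku E_L(G)\res H$ is metrisable and all bounded subsets of $G/H$ $\sigma$-lift, but some countable bounded set does not lift.
\item $G$ is abelian Polish and $G/H$ is bounded and lifts with closure, but does not lift.
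\item $G$ is nilpotent, non-Archimedean and Polish and $\pi$ has a continuous modest section, but $\ku E_q(H\backslash G)\neq\ku E_{\rm Haus}(H\backslash G)$.
\item $G$ is a locally convex space, $G/H\cong\R^\N$ and all bounded sets lift, but $\pi$ has no modest section.
\end{enumerate}
\end{theorem}

In \cite[Section 6]{PR} it is left open whether, for normal $H$, metrisability of $\ku E_L(G)\res H$ implies $\ku E_q(G/H)=\ku E_L(G/H)$. By (a) it does not. Part (c) answers \cite[Question 5]{PR} in the negative, and its proof gives a Polish group for which the identity for the Roelcke coarse structure in \cite[Question 6]{PR} fails. By contrast, for locally bounded Polish $G$, the two structures on $H\backslash G$ always agree (see H. Al-Rasheed \cite{AR}) and the Roelcke identity follows from J. Zielinski's \cite[Proposition 1]{Zie}.

The proof of Theorem \ref{thm:main} has two main ingredients. The first, in Section \ref{sec:local}, says that small bounded sets have small bounded lifts. The second, in Section \ref{sec:selection}, is a selection theorem for monotone coanalytic relations on the Baire space. In Section \ref{sec:positive} we use them alternately to build the section as a uniform limit of countably valued modest maps. Section \ref{sec:examples} contains the examples.

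\section{Background on bounded sets in homogeneous spaces}
We write $\N=\{1,2,\ldots\}$. Until Section \ref{sec:examples}, $H$ is a closed subgroup of a Polish group $G$ and $X=H\backslash G$. Then $X$ is Polish, $\pi$ is continuous and open, and $G$ acts continuously on $X$ from the right. In particular, $xV$ is open whenever $x\in X$ and $V\subseteq G$ is open. A subset of a set that lifts again lifts.

Left-invariant pseudometrics $d$ correspond to length functions $\ell(g)=d(1,g)$, and the Hausdorff distance on $X$ is
$$
d_{\rm Haus}(x,y)=\inf\Con{\ell(g)}{xg=y}.
$$
A set $E\subseteq X\times X$ belongs to $\ku E_{\rm Haus}(X)$ if $d_{\rm Haus}$ is bounded on $E$ for every continuous $d$. It belongs to $\ku E_q(X)$ if and only if there is a bounded $A\subseteq G$ with $y\in xA$ for all $(x,y)\in E$ \cite[Lemma 1]{PR}.

Countably many length functions suffice to detect boundedness. This follows from the usual construction of weighted word metrics, cf.\ \cite[Chapter 2]{Ros}.

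\begin{lemma}\label{lem:lengths}
There are length functions $\ell_1\leqslant\ell_2\leqslant\ldots$ on $G$, each inducing the topology, such that every continuous length function is, for some $n$, bounded on all $\ell_n$-balls.
\end{lemma}

\begin{proof}
Fix a length function $|\cdot|\leqslant 1$ inducing the topology and a dense sequence $(g_i)$, and put $U_n=\{g\mid |g|<1/n\}$. Consider words whose letters are elements $s\in U_n$, of weight $|s|$, and the $g_i^{\pm1}$, of weight $i$. Let $\ell_n(g)$ be the infimum of the total weights of words representing $g$. These are finite length functions increasing with $n$. As $\ell_n\geqslant|\cdot|$ with equality on $U_n$, each induces the topology.

If $\ell_n(g)<r$, take a shortest word of weight $<r$ representing $g$. Two adjacent letters have total weight at least $1/n$, since otherwise they could be merged. So the word has at most $2nr+1$ letters, all in $U_n\cup\{g_i^{\pm1}\mid i\leqslant r\}$. It remains to note that every continuous length function is bounded on some $U_n$.
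\end{proof}

Fix such a sequence and set
$$
\lambda_n(x)=\inf\Con{\ell_n(g)}{\pi(g)=x},\qquad V_m=\Con{g\in G}{\ell_m(g)<2^{-m}}.
$$
The $V_m$ form a decreasing basis of symmetric open identity neighbourhoods. We have $|\lambda_n(xg)-\lambda_n(x)|\leqslant\ell_n(g)$, so $\lambda_n$ is continuous. By Lemma \ref{lem:lengths}, a set $A\subseteq G$ is bounded exactly when every $\ell_n$ is bounded on $A$, and $B\subseteq X$ is bounded exactly when every $\lambda_n$ is bounded on $B$. In that case $\overline B$ and $BA$ are bounded too. For subsets $C, C_m$ of either $G$ or $X$, we also have
\begin{equation}\label{eq:diag}
C\text{ and all }C_m\text{ are bounded and }C_m\subseteq CV_m\text{ for all }m\quad\Longrightarrow\quad\bigcup_mC_m\text{ is bounded},
\end{equation}
because $\ell_n<1$ on $V_m$ for all $m\geqslant n$.

\section{Lifting near the base point}\label{sec:local}
We begin by showing that exact lifts can be moved close to approximate ones.

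\begin{lemma}\label{lem:correct}
Suppose that $A\subseteq G$ is bounded and that $B\subseteq\overline{\pi[A]}$ $\sigma$-lifts. Then, for every identity neighbourhood $V$, there is a bounded set $A'\subseteq AV$ with $\pi[A']=B$.
\end{lemma}

\begin{proof}
Assume first that $B=\pi[C]$ with $C$ bounded and nonempty. Take $m$ with $V_m^2\subseteq V$ and a dense sequence $(c_k)$ in $C$. The open set $\pi(c_k)V_{m+k}$ meets $\pi[A]$, so there is $h_k\in H$ with $h_kc_k\in AV_{m+k}$. By \eqref{eq:diag}, the set $\{h_kc_k\}_k$ is bounded, and hence so is $\{h_k\}_k$. Therefore
$$
A'=\bigcup_kh_k\big(C\cap c_kV_m\big)
$$
is a bounded subset of $AV$. Since the sets $c_kV_m$ cover $C$, its image is $B$.

In general, write $B=\bigcup_m\pi[C_m]$ with $C_m$ bounded. The first case gives bounded sets $A_m\subseteq A(V\cap V_m)$ with $\pi[A_m]=\pi[C_m]$, and their union is bounded by \eqref{eq:diag}.
\end{proof}

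The next statement may be viewed as a version of Effros' open mapping principle \cite{Eff} for bounded sets. The point is that $W$ does not depend on the set to be lifted.

\begin{proposition}\label{prop:local}
Suppose that every bounded subset of $X$ $\sigma$-lifts. Then, for every identity neighbourhood $V\subseteq G$, there is an open set $W\ni\pi(1)$ such that every bounded subset of $W$ is the image of a bounded subset of $V$.
\end{proposition}

\begin{proof}
Choose a symmetric open identity neighbourhood $U$ with $U^5\subseteq V$. By Lemma \ref{lem:correct}, it suffices to find $j$ such that every bounded subset of $\pi[V_j]$ is contained in $\overline{\pi[A]}$ for some bounded $A\subseteq U^4$. Suppose instead that for each $j$ there is a bounded counterexample $B_j\subseteq\pi[V_j]$. A dense subset of $B_j$ is still a counterexample, so we may assume that $B_j=\pi[D_j]$ with $D_j\subseteq V_j$ countable. By \eqref{eq:diag}, the union $\bigcup_jB_j$ is bounded.

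We construct a bounded set in which translates of the $B_j$ accumulate everywhere. Define countable sets $\{1\}=T_1\subseteq T_2\subseteq\ldots\subseteq U$ as follows. Given $T_k$, pick $g_k\in T_k$, choose $j_k$ so that $V_{j_k}g_k\subseteq U\cap g_kV_k$, and put
$$
T_{k+1}=T_k\cup\bigcup_{j\geqslant j_k}D_jg_k.
$$
By bookkeeping, we arrange that every element of $T=\bigcup_kT_k$ is picked at some stage. Each $\pi[T_k]$ is bounded, since $\pi[T_{k+1}]\subseteq\pi[T_k]\cup\big(\bigcup_jB_j\big)g_k$. Moreover $T_{k+1}\subseteq T_kV_k$, whence
$$
\sup_{\pi[T]}\lambda_n\;\leqslant\;\sup_{\pi[T_n]}\lambda_n+\sum_{k\geqslant n}2^{-k}\;<\;\infty
$$
for every $n$. Thus the closed set $F=\overline{\pi[T]}$ is bounded.

By hypothesis, $F$ is covered by countably many sets $\pi[C]$ with $C$ bounded. After cutting each $C$ into countably many pieces, we may assume that $C\inv C\subseteq U$. By the Baire category theorem, one of the closures $\overline{\pi[C]}$ contains a nonempty relatively open subset $O$ of $F$. Choose $g\in T$ with $\pi(g)\in O$. For all large $j$ we have $B_jg\subseteq F\cap\pi[V_jg]\subseteq O$.

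The open set $\pi(g)U$ meets $\pi[C]$, so $hc\in gU$ for some $h\in H$ and $c\in C$. The set $A=hCg\inv$ is bounded and satisfies
$$
A=(hc)(c\inv C)g\inv\subseteq gU^2g\inv\subseteq U^4.
$$
But $B_j\subseteq\overline{\pi[C]}\,g\inv=\overline{\pi[A]}$ for large $j$, contrary to the choice of $B_j$.
\end{proof}

\section{A selection theorem}\label{sec:selection}
Order $\ku N=\N^\N$ pointwise and call a subset {\em bounded} if it has an upper bound. These are the relatively compact sets, so continuous maps $\ku N\to\ku N$ are modest. For a finite sequence $s$ of length $|s|$, let $[s]$ be the set of its extensions in $\ku N$. An inequality between $s$ and an element of $\ku N$ refers to the coordinates $k\leqslant|s|$.

A relation $R\subseteq\ku N\times\ku N$ is {\em decreasing} if its sections $R_\alpha=\{\beta\mid(\alpha,\beta)\in R\}$ are nonempty and $R_{\alpha'}\subseteq R_\alpha$ whenever $\alpha\leqslant\alpha'$. A {\em selector} for $R$ is a map $\ku N\maps c\ku N$ with $c(\alpha)\in R_\alpha$ for all $\alpha$. The case of closed sections follows from the classical argument for compact-covering maps \cite{Chr,Mic}.

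\begin{lemma}\label{lem:closed}
A decreasing relation $R$ with closed sections has a continuous selector.
\end{lemma}

\begin{proof}
For a finite sequence $t$, let $O_t$ be the interior of $\{\alpha\mid R_\alpha\cap[t]\neq\emptyset\}$. Then $O_\emptyset=\ku N$, and we claim that $O_t\subseteq\bigcup_jO_{t^\frown j}$. Suppose that $[\alpha\res n]\subseteq O_t$ but $\alpha$ lies in no $O_{t^\frown j}$. Pick $\alpha_j\in[\alpha\res(n+j)]$ with $R_{\alpha_j}\cap[t^\frown j]=\emptyset$. The pointwise supremum $\alpha^*$ of the $\alpha_j$ is finite and extends $\alpha\res n$, so there is some $\beta\in R_{\alpha^*}\cap[t]$. This $\beta$ belongs to every $R_{\alpha_j}$ and to some $[t^\frown j]$, which is absurd.

Since $\ku N$ is zero-dimensional, we can now recursively choose open sets $P_t\subseteq O_t$ such that $P_\emptyset=\ku N$ and $P_t$ is the disjoint union of the $P_{t^\frown j}$. Define $c(\alpha)$ by requiring $\alpha\in P_{c(\alpha)\res m}$ for all $m$. Then $c$ is continuous and $c(\alpha)\in\overline{R_\alpha}=R_\alpha$.
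\end{proof}

The relations that we need are only coanalytic. Our treatment of them is in the spirit of the analysis of dominating and cofinal analytic sets in \cite{BHS,DSR}, with an additional variable that has to be kept bounded.

\begin{theorem}\label{thm:selection}
A decreasing coanalytic relation $R$ whose sections are upward closed has a modest selector.
\end{theorem}

\begin{proof}
Suppose not. Write the complement of $R$ as the range of a continuous map $z\mapsto(a_z,b_z)$ on $\ku N$. For $Y\subseteq\ku N$, a modest map $\ku N\maps c\ku N$ and $n\geqslant0$, put
$$
Y(c,n)=\Con{z\in Y}{c(a_z)(k)\leqslant b_z(k)\text{ for all }k>n}.
$$
Call $Y$ {\em $n$-large} if $Y(c,n)\neq\emptyset$ for every modest $c$. By our assumption, $\ku N$ is $0$-large. An $n$-large set $Y$ has the following three properties.
\begin{enumerate}[(i)]
\item For every modest $c$, the set $Y(c,n)$ is $n$-large. This holds because the maximum of two modest maps is modest.
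\item If $Y=\bigcup_{i\geqslant1}Y_i$, then some $Y_i$ is $(n+i)$-large. Otherwise, take modest $c_i$ with $Y_i(c_i,n+i)=\emptyset$. Then $c(\alpha)(k)=\max_{i\leqslant k}c_i(\alpha)(k)$ defines a modest map with $Y(c,n)=\emptyset$.
\item If $\theta$ is a function on $\ku N$ taking finitely many values on each bounded set, then one of the sets $Y_v=\{z\in Y\mid\theta(a_z)=v\}$ is $n$-large. Otherwise, take modest $c_v$ with $Y_v(c_v,n)=\emptyset$. Then $c(\alpha)=c_{\theta(\alpha)}(\alpha)$ is modest and $Y(c,n)=\emptyset$.
\end{enumerate}

A {\em position} is a triple $p=(s,t,u)$ of finite sequences in $\N$ such that the sum of all entries of $t$ and $u$ is at most $|s|$ and the closed set
$$
Z_p=\Con{z\in[u]}{a_z\in[s]\;\;\&\;\;t\leqslant b_z}
$$
is $|t|$-large. The triple $p_0$ of empty sequences is a position, and there are only finitely many positions with a given $s$. A {\em successor} of $p$ is a position $p'=(s',t',u')$ whose three components properly extend those of $p$. We say that such a successor {\em answers} a pair $(\alpha,\beta)$ if
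$$
s'\leqslant\alpha\qquad\&\qquad\beta(k)\leqslant t'(k)\;\text{ for }\;|t|<k\leqslant|t'|.
$$

\medskip\noindent{\em Claim. For every position $p$ there is $\alpha_p\in\ku N$ such that, for all $\beta$, some successor of $p$ answers $(\alpha_p,\beta)$.}
\medskip

If not, the pairs that are answered by no successor of $p=(s,t,u)$ form a decreasing relation with closed sections. Lemma \ref{lem:closed} gives a modest selector $c$ for it. Let $n=|t|$. By (i) and (ii), there is $i$ such that, for $u'=u^\frown i$, the set $Y=Z_p(c,n)\cap[u']$ is $(n+i)$-large. By (iii), we may shrink $Y$, keeping it $(n+i)$-large, so that $c(a_z)\res(n+i)$ is constant for $z\in Y$. Extend $t$ to a sequence $t'$ of length $n+i$ by the constant values $c(a_z)(k)$, $n<k\leqslant n+i$. Then $t'\leqslant b_z$ for all $z\in Y$. Now choose $m>|s|$ exceeding the sum of the entries of $t'$ and $u'$, and use (iii) to shrink $Y$ once more so that $a_z\res m$ has a constant value $s'$. For $p'=(s',t',u')$ we have $Y\subseteq Z_{p'}$, so $p'$ is a successor of $p$. It answers $(a_z,c(a_z))$ for any $z\in Y$, contradicting the choice of $c$. This proves the claim.

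Define $\alpha^*\in\ku N$ recursively by
$$
\alpha^*(k)=\max\Con{\alpha_p(k)}{p=(s,t,u)\text{ is a position with }|s|<k\text{ and }s\leqslant\alpha^*}.
$$
The condition on $p$ involves only earlier values of $\alpha^*$ and holds for finitely many positions, including $p_0$. Pick $\beta\in R_{\alpha^*}$. Starting from $p_0$, choose positions $p_i=(s_i,t_i,u_i)$ such that $p_{i+1}$ is a successor of $p_i$ answering $(\alpha_{p_i},\beta)$. Then $\beta\leqslant t_i$ for all $i$. Also $s_i\leqslant\alpha^*$ for all $i$, since, if this holds for $i$, then
$$
s_{i+1}(k)\leqslant\alpha_{p_i}(k)\leqslant\alpha^*(k)\quad\text{for }|s_i|<k\leqslant|s_{i+1}|.
$$
The sets $Z_{p_i}\subseteq[u_i]$ are nonempty, closed and decreasing, so they all contain $z=\bigcup_iu_i$. It follows that $a_z\leqslant\alpha^*$ and $\beta\leqslant b_z$. Hence $\beta\in R_{a_z}$ and so $b_z\in R_{a_z}$. But $(a_z,b_z)\notin R$, a contradiction.
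\end{proof}

\begin{corollary}\label{cor:cover}
Let $D\subseteq G$ be countable and let $(X_e)_{e\in D}$ be Borel subsets of $X$. Suppose that every bounded subset of $X$ is contained in $\bigcup_{e\in J}X_e$ for some bounded $J\subseteq D$. Then there is a modest map $X\maps fD$ with $x\in X_{f(x)}$ for all $x$.
\end{corollary}

\begin{proof}
Let $(\alpha,\beta)\in R$ if, for every $x\in X$ with $\lambda_n(x)\leqslant\alpha(n)$ for all $n$, there is $e\in D$ with $x\in X_e$ and $\ell_n(e)\leqslant\beta(n)$ for all $n$. As $D$ is countable, $R$ is coanalytic. It is decreasing and has upward closed sections, so it has a modest selector $c$. Put $\alpha_x=(\lfloor\lambda_n(x)\rfloor+1)_n$ and choose $f(x)\in D$ with $x\in X_{f(x)}$ and $\ell_n(f(x))\leqslant c(\alpha_x)(n)$ for all $n$. Since $x\mapsto c(\alpha_x)$ is modest, so is $f$.
\end{proof}

\section{Positive results}\label{sec:positive}
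The following lemma will be used in $G$ to produce the countable set required by Corollary \ref{cor:cover}, and in $X$ to make the resulting map measurable.

\begin{lemma}\label{lem:discrete}
Let $Y$ be either $G$ or $X$, let $\ku P$ be a countable partition of $Y$ into $F_\sigma$ sets, and assign to each $y\in Y$ an open neighbourhood $N(y)$. Then there is a modest map $Y\maps rY$ with countable range and $F_\sigma$ fibres such that, for every $y$, we have $y\in N(r(y))$ and the points $y$ and $r(y)$ lie in the same member of $\ku P$. If $Y$ is zero-dimensional and the members of $\ku P$ are open, the fibres can be taken open.
\end{lemma}

\begin{proof}
Write $\mu_n$ for $\ell_n$ or $\lambda_n$, as appropriate. Enumerate as $(U_k)$ the intersections of members of $\ku P$ with members of a countable basis. For each $y$, choose $k(y)$ with $y\in U_{k(y)}\subseteq N(y)$ and set
$$
s(y)=\big(\lfloor\mu_1(y)\rfloor,\ldots,\lfloor\mu_{k(y)}(y)\rfloor\big).
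$$
For each sequence $s$ arising in this way, fix a point $y_s$ with $s(y_s)=s$ and let
$$
O_s=\Con{y\in U_{|s|}}{\mu_n(y)>s(n)-1\text{ for all }n\leqslant|s|}.
$$
These countably many $F_\sigma$ sets cover $Y$, because $y\in O_{s(y)}$. By the reduction property \cite[Theorem 22.16]{Kec}, there is a partition of $Y$ into $F_\sigma$ sets $O'_s\subseteq O_s$. Under the additional assumptions, the $O_s$ are open and the $O_s'$ can be taken open. Let $r=y_s$ on $O'_s$. The set $U_{|s|}$ contains both $O_s'$ and $y_s$, and it is contained in $N(y_s)$ and in one member of $\ku P$.

To see that $r$ is modest, fix a bounded set $B$ and an index $n$. If $O_s$ meets $B$, then $s(i)<\sup_B\mu_i+1$ for all $i\leqslant|s|$. Only finitely many such $s$ have length less than $n$, and the others satisfy $\mu_n(y_s)<s(n)+1<\sup_B\mu_n+2$. So $\mu_n$ is bounded on $r[B]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
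The implications (4)$\Rightarrow$(3)$\Rightarrow$(1)$\Rightarrow$(2) are trivial, and (2)$\Rightarrow$(1) follows from Lemma \ref{lem:correct}. For normal $H$, the equivalence of (1) with $\ku E_q(G/H)=\ku E_L(G/H)$ is \cite[Corollary 1]{PR}.

(1)$\Rightarrow$(4): For each $m$, let $W_m$ be the open set given by Proposition \ref{prop:local} for $V=V_m$. Fix a complete compatible metric $\rho$ on $G$ and define an increasing sequence of continuous pseudometrics by
$$
\rho_0=0,\qquad\rho_j(g,g')=\rho(g,g')+\ell_j(g\inv g')\quad(j\geqslant1).
$$
For $j\geqslant1$ and $g\in G$, choose $m(j,g)$ so that $\rho_j(vg,g)<2^{-j}$ for all $v\in V_{m(j,g)}$, and set
$$
N_j(g)=W_{m(j,g)}\,g.
$$
This is an open neighbourhood of $\pi(g)$. Starting from the constant map $f_0=1$, we construct modest maps $X\maps{f_j}G$ with countable range and $F_\sigma$ fibres such that, for all $x\in X$ and $j\geqslant0$,
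\begin{equation}\label{eq:approx}
x\in N_{j+1}\big(f_{j+1}(x)\big)\qquad\&\qquad\rho_j\big(f_j(x),f_{j+1}(x)\big)<2^{1-j}.
\end{equation}

Suppose that $f_j$ has been constructed. We first verify the following.
\begin{itemize}
\item[$(*)$] For every bounded $B\subseteq X$ there is a bounded $A\subseteq G$ such that each $x\in B$ equals $\pi(g)$ for some $g\in A$ with $\rho_j(g,f_j(x))<2^{-j}$.
\end{itemize}
For $j=0$ this is (1). For $j\geqslant1$, the set $B'=\{xf_j(x)\inv\mid x\in B\}$ is bounded because $f_j$ is modest. Choose bounded sets $A_m\subseteq V_m$ with $\pi[A_m]=B'\cap W_m$. By \eqref{eq:diag}, the set $A=\big(\bigcup_mA_m\big)f_j[B]$ is bounded. Given $x\in B$, put $m=m(j,f_j(x))$. Since $x\in N_j(f_j(x))$, the point $xf_j(x)\inv$ lies in $B'\cap W_m$ and so equals $\pi(v)$ for some $v\in A_m$. Then $g=vf_j(x)$ is as required.

Next, apply Lemma \ref{lem:discrete} to $G$, a countable partition into $F_\sigma$ sets of $\rho_j$-diameter $<2^{-j}$ and the neighbourhoods $\pi\inv(N_{j+1}(g))$. We obtain a modest map $G\maps qG$ with countable range $D$ such that
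$$
\pi(g)\in N_{j+1}(q(g))\qquad\&\qquad\rho_j(g,q(g))<2^{-j}
$$
for all $g$. For $e\in D$, consider the Borel set
$$
X_e=\Con{x\in N_{j+1}(e)}{\rho_j(f_j(x),e)<2^{1-j}}.
$$
If $B$ and $A$ are as in $(*)$, then $B$ is covered by the $X_e$ with $e$ in the bounded set $q[A]$. Corollary \ref{cor:cover} therefore gives a modest map $X\maps fD$ with $x\in X_{f(x)}$ for all $x$.

Finally, apply Lemma \ref{lem:discrete} to $X$, the partition into fibres of $f_j$ and the neighbourhoods $N_{j+1}(f(x))$. With $r$ the resulting map, put $f_{j+1}=f\circ r$. This map is modest, has countable range, and its fibres are countable unions of fibres of $r$. Moreover, $x\in N_{j+1}(f(r(x)))$, $f_j(x)=f_j(r(x))$ and $r(x)\in X_{f(r(x))}$, which gives \eqref{eq:approx}. If $X$ is zero-dimensional, we obtain open fibres at every stage.

By \eqref{eq:approx} and the completeness of $\rho$, the $f_j$ converge to a map $X\maps\phi G$ with
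$$
\rho_j\big(f_j(x),\phi(x)\big)\leqslant2^{2-j}
$$
for all $x$ and $j\geqslant1$. In particular, $\ell_j(\phi(x))\leqslant\ell_j(f_j(x))+2$, so $\phi$ is modest. By $(*)$, the point $f_j(x)$ is within $\rho$-distance $2^{-j}$ of the closed set $\pi\inv(x)$, so $\phi$ is a section. Lastly, for every proper open subset $U$ of $G$,
$$
\phi\inv(U)=\bigcup_{j\geqslant1}\Con{x\in X}{\rho\big(f_j(x),G\setminus U\big)>2^{2-j}}
$$
is a countable union of fibres of the $f_j$. It is thus $F_\sigma$, and it is open if $X$ is zero-dimensional.
\end{proof}

In a locally convex space, boundedness agrees with the usual linear notion. Indeed, continuous seminorms are length functions, and $kV$ is contained in the $k$-fold sum $V+\cdots+V$.

\begin{proof}[Proof of Theorem \ref{thm:sigma}]
By Proposition \ref{prop:local}, the group $Q=G/H$ has an identity neighbourhood $W$ all of whose bounded subsets lift. The class of sets that lift contains the finite sets and, as $H$ is normal, is closed under products. Let $B\subseteq Q$ be bounded.

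If $Q$ is a Fr\'echet space, then $\frac1kB$ is a bounded subset of $W$ for some $k$, and $B$ lies in its $k$-fold sum. So $B$ lifts.

If $Q$ is a product of locally bounded Polish groups, write $Q=Q'\times Q''$, where $Q'$ is a finite subproduct and $W$ contains $Q''$ as well as a bounded identity neighbourhood $W'$ of $Q'$. Let $B'$ and $B''$ be the projections of $B$. By \cite[Proposition 2.15]{Ros}, boundedness of $B'$ in $Q'$ gives a finite set $F$ and a number $k$ with $B'\subseteq(FW')^k$. Since $W'$ and $B''$ are bounded subsets of $W$, the set $B\subseteq(FW')^kB''$ lifts.
\end{proof}

\section{Counterexamples}\label{sec:examples}
We now prove the four parts of Theorem \ref{thm:examples}. A countable discrete group has a proper length function, so continuous homomorphisms into such groups map bounded sets to finite sets. Let $\Gamma=\bigoplus_{k\in\N}\Z e_k$, with the discrete topology and the $\ell^1$-norm $|\cdot|$.

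\subsection*{(a) A discrete kernel with metrisable induced coarse structure}
Let
$$
G=\Big\{x\in\Gamma^\N\;\Big|\;\|x\|=\sum_n2^{-n}|x_n|<\infty\Big\},
$$
a closed subgroup of a weighted $\ell^1$-space. Denote by $u_{k,n}$ the element with $e_k$ in coordinate $n$ and $0$ elsewhere, so that $\|u_{k,n}\|=2^{-n}$.

We claim that $A\subseteq G$ is bounded if and only if it is bounded in norm and each of its coordinate projections to $\Gamma$ is finite. Necessity is clear. For sufficiency, suppose that $\|x\|\leqslant r$ on $A$ and let $\ell$ be a continuous length function. Choose $N$ such that $\ell(x)\leqslant1$ whenever $\|x\|\leqslant2^{1-N}$. The first $N$ coordinates of $x\in A$ take only finitely many values. The rest of $x$ is the sum of a series of terms $\pm u_{k,n}$ with $n>N$, whose norms add up to at most $r$. Grouping consecutive terms writes it as a sum of at most $2^Nr+1$ elements of norm at most $2^{1-N}$. Hence $\ell$ is bounded on $A$.

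Consider the subgroups
$$
L=\Con{(4^ny_n)_n}{y_n\in\Gamma\text{, almost all zero}},\qquad H=\Big\{(4^ny_n)_n\in L\;\Big|\;\sum_ny_n=0\Big\}.
$$
Since $\|(4^ny_n)_n\|=\sum_n2^n|y_n|$, they are discrete and therefore closed. The same formula shows that a norm bounded subset of $L$ is supported on finitely many coordinates. So a subset of $L$ that is bounded in $G$ is finite. In particular, any proper invariant metric on the countable group $H$ metrises $\ku E_L(G)\res H$.

The element $b_k=4^n\pi(u_{k,n})$ of $L/H$ does not depend on $n$, and the $b_k$ are distinct. Given a continuous length function on $G/H$, there is $n$ such that it is at most $1$ on $\pi(u_{k,n})$ for all $k$, and hence at most $4^n$ on all $b_k$. Thus $\{b_k\}_k$ is bounded. It does not lift, because a lift would be an infinite bounded subset of $L$.

Nevertheless, every bounded $B\subseteq G/H$ $\sigma$-lifts. As $G$ is separable, it is enough to show that $A=U\cap\pi\inv(B)$ is bounded for every open ball $U$ of radius $1$. The homomorphism $x\mapsto x_n+4^n\Gamma$ factors through $G/H$ and so takes finitely many values on $A$. For $x,x'\in U$ we have $|x_n-x'_n|<2^{n+1}\leqslant4^n$, so on $U$ the coordinate $x_n$ is determined by its class modulo $4^n\Gamma$. Therefore $A$ has finite projections and is bounded. \qed

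\subsection*{(b) Lifting with closure}
J. Bonet and S. Dierolf \cite{BD} proved that a quotient map of Fr\'echet spaces which lifts bounded sets with closure also lifts them exactly. An adaptation of their Example 1 shows that this fails for abelian Polish groups.

Let $M$ be the measure algebra of $[0,1]$, regarded as a group under symmetric difference and normed by the measure. Let $c_0(M)$ be the Polish group of null sequences in $M$ with the supremum norm. Intersecting with intervals of length $1/k$ writes any element of $c_0(M)$ as a sum of $k$ elements of norm at most $1/k$, so $c_0(M)$ is bounded. Give a countable dense subgroup $Y\leqslant M$ the discrete topology and consider
$$
G=c_0(M)\times Y^\N\maps\pi M^\N,\qquad\pi(x,y)=x+y.
$$
This is a continuous epimorphism of Polish groups and thus a quotient map. The image of $c_0(M)$ is dense, so $M^\N$ is bounded and lifts with closure.

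Any bounded $A\subseteq G$ is contained in $c_0(M)\times\prod_nF_n$ for some finite sets $F_n$. Since $M$ contains infinitely many points at mutual distance $1/2$, there are $z_n\in M$ at distance at least $1/4$ from $F_n$. Then $(z_n)_n\notin\pi[A]$, and so $M^\N$ does not lift. \qed

\subsection*{(c) A Heisenberg group and its Roelcke coarse structure}
Let $C=c_0(\Z_2)$ be the group of null sequences of $2$-adic integers with the topology of uniform convergence. Using the natural inclusion of $\Gamma$ in $C$, define a multiplication on $K=\Z\times\Gamma\times C$ by
$$
(t,y,z)(t',y',z')=(t+t',\,y+y',\,z+z'+ty').
$$
Then $K$ is a $2$-step nilpotent Polish group. The central open subgroups $2^nC$ have countable index and form a neighbourhood basis at the identity.

Let $H$ be the diagonal subgroup of $G=K\times K$. As in \cite[Section 4]{PR}, identify $H\backslash G$ with $K$ by $H(a,b)\mapsto a\inv b$, so that the action becomes $x\cdot(a,b)=a\inv xb$. If $\ell$ is a continuous length function on $K$, then the Hausdorff distance from $1$ to $x$ for the length function $\ell(a)+\ell(b)$ is at least $\ell(x)$. So bounded subsets of $H\backslash G$ are bounded in $K$, and $x\mapsto(1,x)$ is a continuous modest section.

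Fix $\theta\in\Z_2\setminus\Z$ and put
$$
g_k=(0,e_k,0),\qquad f_k=(0,e_k,\theta e_k),\qquad E=\Con{(g_k,f_k)}{k\in\N}.
$$
For $t\in\Z$, let $w_t=(-t,0,0)$ and $v_{t,k}=(0,0,(\theta-t)e_k)$. A direct computation gives $f_k=w_t\inv g_kw_tv_{t,k}$. A continuous length function $\ell$ on $G$ is at most $1$ on $\{1\}\times2^nC$ for some $n$. Taking $t\equiv\theta$ modulo $2^n$, we see that the corresponding Hausdorff distance from $g_k$ to $f_k$ is at most $\ell(w_t,w_t)+1$ for all $k$. Thus $E\in\ku E_{\rm Haus}(H\backslash G)$.

Suppose that $E\in\ku E_q(H\backslash G)$. Then $f_k=a_kg_ka'_k$ for bounded sequences $a_k=(t_k,y_k,z_k)$ and $a'_k=(t'_k,y'_k,z'_k)$ in $K$. Comparing the $k$th entries of the last components, we get
$$
\theta-t_k=z_k(k)+z'_k(k)+t_ky'_k(k).
$$
For each $n$, the two sequences have finite image in $K/2^nC$. So $t_k$ and $y'_k$ take finitely many values, and $z_k$ and $z_k'$ take finitely many values modulo $2^nC$. The right-hand side therefore lies in $2^n\Z_2$ for all large $k$. Hence $t_k\to\theta$ in $\Z_2$, which is impossible for a sequence taking finitely many integer values. \qed

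\medskip
By \cite[Theorems 4 and 5]{PR}, the two coarse structures just compared are the Roelcke coarse structure $\ku E_\wedge(K)$ and the intersection $\bigcap_d\ku E_{d_\wedge}(K)$ of the structures given by the Roelcke pseudometrics. These are therefore distinct.

\subsection*{(d) A group that is not Polish}
For $\alpha\in\ku N$, let $E_\alpha$ be the Banach space of all $x\in\R^\N$ with $\sup_n|x_n|/\alpha(n)<\infty$. Let $G=\bigoplus_{\alpha\in\ku N}E_\alpha$ be the locally convex direct sum and $G\maps\pi\R^\N$ the summation map, which is continuous and linear. Every bounded subset of $\R^\N$ lies in the unit ball of some $E_\alpha$ and so lifts. Consequently, the image of an absolutely convex zero neighbourhood absorbs all bounded sets. Since $\R^\N$ is bornological \cite[II.8.1]{Sch}, this image is a zero neighbourhood. Thus $\pi$ is a quotient map.

Let $\phi$ be any section. Finitely many of the $E_\alpha$ span a proper subspace of $\R^\N$, so $\phi$ maps no zero neighbourhood into a finite subsum. We can therefore choose $x_k\to0$ such that the support of $\phi(x_k)$ is not contained in the union of the supports of $\phi(x_1),\ldots,\phi(x_{k-1})$. Every bounded subset of $G$ lies in a finite subsum \cite[II.6.3]{Sch}, so $\phi$ is not modest. \qed

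\end{document}
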